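\documentclass[12pt]{iopart}
\usepackage{amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\vol{{\rm vol}}
\def\dv{{\rm div}\,}
\def\trace{{\rm tr}\,}
\def\Ga{\Gamma}
\def\Si{\Sigma}
\def\Om{\Omega}
\def\la{\lambda}
\def\ep{\varepsilon}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{The energy of an inhomogeneous universe in teleparallel gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy of the universe, matter and gravitation together, is studied without assuming any symmetry. In every teleparallel theory, the energy per unit volume of suitable large regions is bounded by the size of the superpotential times an isoperimetric constant of space. In the teleparallel equivalent of general relativity, every value within this bound can be approximated. For spaces of finite topology with scalar curvature at least $6k/a^2$, the constant vanishes if $k\geq0$ and is at most $2/a$ if $k=-1$. In Einstein's theory the mean energy is therefore zero whenever the density is nowhere below critical. It is also zero, for every $k$ and all coupling constants, in any statistically homogeneous and isotropic universe. For the open Friedman model, all time-gauge tetrads of least torsion are shown to give the same negative value.
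\end{abstract}

\maketitle

\section{Introduction}

The equivalence principle leaves no room for a covariant local density of gravitational energy. What remains is the energy of a region, given by an integral over its boundary~\cite{sza}. For a closed universe there is no boundary, and the total is zero. For an infinite universe the answer is not evident, and the old proposal that it should also be zero has been tested many times. Rosen~\cite{ros} and Johri {\it et al.}~\cite{joh} used the Einstein and Landau-Lifshitz pseudotensors for Friedman-Robertson-Walker (FRW) models, and Faraoni and Cooperstock~\cite{fc} argued for zero energy in open models.

Teleparallel gravity is well suited to this question, because its energy-momentum current does not depend on the coordinates~\cite{mol,agp,mal}. Vargas~\cite{var} used it for the FRW universe and reported a vanishing total energy, for all values of the curvature parameter $k$ and of the three coupling constants. So and Vargas~\cite{sv} treated the Bianchi types I and II. The most general result known to us is that of Nester, So and Vargas~\cite{nsv}. With a homogeneous tetrad, the energy of every region is zero in the Bianchi class A models, while in Einstein's theory it is negative in class B. Negative energy for $k=-1$ was also found in Refs.~\cite{cln,urm}, in disagreement with Ref.~\cite{var}. All these calculations use exact homogeneity, and inhomogeneities have been examined as linear perturbations~\cite{ls,aac}.

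The purpose of this paper is to remove the symmetry. We will show that the vanishing of the energy per unit volume, for all tetrads of bounded torsion, is equivalent to an isoperimetric property of space. We then show that a lower bound on the scalar curvature takes over the role of $k$. These results allow inhomogeneities of any amplitude, and the upper bounds hold for any teleparallel Lagrangian. For $k=-1$ we recover zero mean energy under statistical homogeneity and isotropy, and we find a sharp inequality that explains the negative values obtained before.

Several tools are borrowed from geometry. The duality between isoperimetric inequalities and bounded primitives is due to Sullivan~\cite{sul} and to Block and Weinberger~\cite{bw}, and the use of fast oscillations goes back to Nash~\cite{nash}. Our curvature estimate is the isoperimetric counterpart of a spectral theorem of Munteanu and Wang~\cite{mw1,mw2}. Like Ref.~\cite{mw2}, it uses Gromov's surfaces of prescribed mean curvature~\cite{gro}.

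The paper is arranged as follows. Section~2 collects the formulas of teleparallel gravity that we need. Section~3 treats universes without symmetry, section~4 the statistically homogeneous ones, and section~5 the open FRW model. Section~6 contains the conclusions.

\section{Teleparallel gravity}

The gravitational field is a global tetrad $e_a$, with dual one-forms $\theta^a=h^a{}_\mu dx^\mu$. The metric is $\eta_{ab}\theta^a\theta^b$, with signature $(-+++)$, and the torsion is $T^a=d\theta^a$. The indices $a,b,\dots$ run from 0 to 3 and $i,j,\dots$ from 1 to 3. All fields are smooth. For any Lagrangian built from $\theta^a$ and $d\theta^a$, the field equations take the form~\cite{nsv}
\be
d\tau_a=t_a+{\cal T}_a ,
\ee
where $t_a$ and ${\cal T}_a$ are the energy-momentum three-forms of gravitation and of matter. The superpotential $\tau_a$ is the two-form obtained by differentiating the Lagrangian with respect to $d\theta^a$. In the three-parameter theory~\cite{hs,var} it is, up to a constant factor, the dual of
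\be
\fl S^{abc}=c_1T^{abc}+\frac{c_2}{2}\left(T^{bac}-T^{cab}\right)
+\frac{c_3}{2}\left(\eta^{ac}T^{db}{}_d-\eta^{ab}T^{dc}{}_d\right).
\label{S}
\ee

Let $\Si$ be a connected, oriented, spacelike slice whose induced metric is complete. We denote its volume form by $\vol$ and its scalar curvature by $R$. A {\it region} is a compact domain $\Om\subset\Si$ with piecewise smooth boundary. It has volume $V(\Om)$, boundary area $A(\Om)$ and total energy
\be
E(\Om)=\int_\Om(t_0+{\cal T}_0)=\oint_{\partial\Om}\tau_0=\int_\Om\ep\,\vol ,
\label{E}
\ee
where the last equality defines the density $\ep$. From now on $\tau_0$ is pulled back to $\Si$. If $|\tau_0|\leq M$, then
\be
|E(\Om)|\leq M\,A(\Om).
\label{basic}
\ee
We call a tetrad {\it bounded} if the frame components of the torsion and of the unit normal to $\Si$ are bounded on $\Si$. Such a tetrad has a finite $M$ whenever the Lagrangian is a smooth function of the torsion components. The upper bounds of section~3 use the theory only through Eq.~(\ref{basic}). They therefore apply also to the momentum, and to the Einstein and Landau-Lifshitz complexes of Ref.~\cite{var}, provided the corresponding two-forms are bounded.

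The choice $(c_1,c_2,c_3)=(\frac14,\frac12,-1)$ gives the teleparallel equivalent of general relativity (TEGR). Its solutions remain solutions under local Lorentz transformations. With $\omega^{ab}$ the Levi-Civita connection forms and $\epsilon_{0123}=1$, its superpotential is~\cite{nsv,mal}
\be
\tau_a=\frac{1}{16\pi G}\,\epsilon_{abcd}\,\omega^{bc}\wedge\theta^d ,
\qquad
\tau_0=\frac{1}{16\pi G}\,\epsilon_{ijk}\,\omega^{ij}\wedge\theta^k .
\label{tau}
\ee
The sign is such that Eq.~(\ref{E}) gives the ADM energy of an isolated system.

In the {\it time gauge}, $e_0$ is normal to $\Si$ and the $e_i$ form an orthonormal triad on $\Si$. There we write $\omega^{ij}=\epsilon_{ijk}\Ga_k$ and $\Ga_k=\Ga_{kl}\theta^l$. The matrix $\Ga$ is the spatial contortion, and $|\Ga|^2=\sum\Ga_{kl}^2$ measures the size of the spatial torsion. Equation (\ref{tau}) becomes
\be
8\pi G\,\tau_0=\Ga_k\wedge\theta^k=-i_Z\vol ,
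\qquad Z=\sum_i(\dv e_i)\,e_i ,
\label{Z}
\ee
so that $|Z|^2=|\Ga|^2-\trace(\Ga^2)$. The structure equations of $\Si$ are
\[
d\theta^k=\epsilon_{kij}\Ga_i\wedge\theta^j ,\qquad
d\Ga_k=\frac12\epsilon_{ijk}\left(R^{ij}+\Ga_i\wedge\Ga_j\right),
\]
with $R^{ij}$ the curvature forms. They give $2\,d(\Ga_k\wedge\theta^k)=[R-(\trace\Ga)^2+\trace(\Ga^2)]\,\vol$, that is,
\be
16\pi G\,\ep=-2\,\dv Z=R+|\Ga|^2-|Z|^2-(\trace\Ga)^2 .
\label{id}
\ee
This identity is familiar from the teleparallel proof of positive energy~\cite{nes}.

If $\theta^0=dt$, then $T^0=0$ and only the last term of Eq.~(\ref{S}) contributes to $S^{00i}$. The energy for arbitrary couplings is then $-c_3$ times the value given by Eq.~(\ref{Z}).

\section{The teleparallel universe without symmetry}

For compact $\Si$, Eq.~(\ref{E}) gives the well-known result $E(\Si)=0$. Let $\Si$ then be noncompact. An {\it exhaustion} is a sequence of regions $\Om_n$ that eventually contains every compact set. By the {\it mean energy} we understand the limiting behaviour of $E(\Om_n)/V(\Om_n)$.

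\subsection{The range of the mean energy}

The relevant geometrical quantity is an asymptotic form of Cheeger's isoperimetric constant,
\be
I=\sup_{K\ {\rm compact}}\ \inf_{\Om\supset K}\frac{A(\Om)}{V(\Om)} .
\label{I}
\ee
Every exhaustion has $\liminf A/V\geq I$. Choosing nearly optimal regions for larger and larger $K$, we get one with $A/V\to I$. Along it, Eq.~(\ref{basic}) gives
\be
\limsup_{n\to\infty}\frac{|E(\Om_n)|}{V(\Om_n)}\leq M\,I .
\label{upper}
\ee

The estimate (\ref{basic}) looks wasteful, because the superpotential is not an arbitrary two-form. We now show that nothing better is true, whatever the slice. Consider a solution of TEGR with the following regularity:
\begin{itemize}
\item[(B)] The slice has positive injectivity radius, and its curvature and each derivative of the curvature are bounded. The tetrad is bounded and in the time gauge, and the first two covariant derivatives of its triad are bounded on $\Si$.
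\end{itemize}
Fix $M>0$ and a number $\bar\ep$ with $|\bar\ep|<MI$. We first construct a two-form whose flux is that of the constant density $\bar\ep$. We then approximate it by a superpotential.

Choose $b$ with $|\bar\ep|/M<b<I$. By Eq.~(\ref{I}) there is a region $K$ such that $A\geq bV$ for all regions containing $K$. Applying this to $\Om\cup K$, put in general position, we find for every region
\[
bV(\Om)\leq A(\Om)+A(K).
\]
Let $f$ be smooth with compact support. We apply the last inequality to the sets $\{f\geq s\}$ and $\{f\leq-s\}$ and integrate over $s>0$. The coarea formula yields
\be
b\left|\int f\,\vol\right|\leq\int|\nabla f|\,\vol+2A(K)\sup|f| .
\ee
By the Hahn-Banach theorem, the functional $(\nabla f,f)\mapsto b\int f\,\vol$ extends to $L^1(T\Si)\oplus C_0(\Si)$ with the same bound. Hence there are a measurable vector field $Y$ and a signed measure $\zeta$ such that, as distributions,
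\[
\dv Y=b-\zeta,\qquad |Y|\leq1,\qquad \int|\zeta|\leq2A(K).
\]

We smooth $Y$ by the heat flow of the Hodge Laplacian for a time $s$. Under (B) this flow commutes with the divergence, and it increases the supremum norm by at most a factor $e^{Cs}$~\cite{hsu}. The resulting field $Y_s$ has bounded derivatives, by the interior parabolic estimates. The scalar heat flow preserves constants and does not increase $\int|\zeta|$. For small $s$, the two-form $\beta=(\bar\ep/b)\,i_{Y_s}\vol$ therefore satisfies
\be
\sup|\beta|<M,\qquad
\left|\oint_{\partial\Om}\beta-\bar\ep\,V(\Om)\right|\leq C_0
\label{beta}
\ee
for every region, with $C_0=2|\bar\ep|A(K)/b$.

To approximate $\beta$ we use Thomas precession. Let $f$ and $u$ be functions on $\Si$ with $f$, $df$ and $du$ bounded. To any bounded tetrad we apply the boost $\Lambda=e^\la$, whose generator has only the components $\la^0{}_i=\la^i{}_0=v_i$, with
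\be
v=N^{-1/2}\left(f\cos Nu,\ \sin Nu,\ 0\right).
\label{v}
\ee
We extend $\la$ to spacetime with vanishing normal derivative on $\Si$. The new fields are $\theta'=\Lambda\theta$ and $\omega'=\Lambda\omega\Lambda^{-1}-d\Lambda\,\Lambda^{-1}$, so the new tetrad is again bounded. For large $N$ we have $\la=O(N^{-1/2})$ and $d\la=O(N^{1/2})$ uniformly on $\Si$. Hence
\[
d\Lambda\,\Lambda^{-1}=d\la+\frac12[\la,d\la]+O(N^{-1/2}).
\]
The large term $d\la$ has no purely spatial components, and those are the only ones that enter $\tau_0$. They are
\[
\omega'^{ij}=\omega^{ij}-\frac12\left(v_i\,dv_j-v_j\,dv_i\right)+O(N^{-1/2}).
\]
For the boost (\ref{v}),
\[
v_1\,dv_2-v_2\,dv_1=f\,du-N^{-1}\sin Nu\,\cos Nu\;df .
\]
Since $\theta'=\theta+O(N^{-1/2})$, Eq.~(\ref{tau}) gives
\be
\tau_0'=\tau_0-\frac{f}{16\pi G}\,du\wedge\theta^3+O(N^{-1/2})
\label{step}
\ee
uniformly on $\Si$. Cyclic permutations of the axes give the same formula with $\theta^1$ or $\theta^2$.

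It remains to write $\beta-\tau_0$ as a finite sum of such terms. We have $\beta-\tau_0=\alpha_k\wedge\theta^k$, where the one-forms $\alpha_k=-\frac12i_{e_k}(\beta-\tau_0)$ are bounded together with their first derivatives. By (B), $\Si$ is covered by normal coordinate balls of a fixed radius that fall into finitely many families, the doubled balls of each family being disjoint. We split $\alpha_k$ with a partition of unity with bounded derivatives, expand in the coordinate differentials, and cut off the coordinates inside the doubled balls. Adding over each family, we obtain
\be
\beta-\tau_0=-\frac{1}{16\pi G}\sum_{l=1}^{l_0}f_l\,du_l\wedge\theta^{k_l},
\ee
with $f_l$, $df_l$ and $du_l$ bounded.

We now perform the $l_0$ boosts in succession, choosing each frequency $N_l$ after the preceding ones. Each error in Eq.~(\ref{step}) can be made as small as we wish, and so can each change of the $\theta^k$. Given $\delta>0$, the final tetrad thus has $|\tau_0-\beta|\leq\delta$ on $\Si$. For small $\delta$, Eq.~(\ref{beta}) gives $|\tau_0|\leq M$. We have proved the following.

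\begin{theorem}
Every complete noncompact slice with $I<\infty$ has an exhaustion, depending only on its metric, along which Eq.~(\ref{upper}) holds for all teleparallel theories and all tetrads with $|\tau_0|\leq M$.

Conversely, take a solution of TEGR satisfying {\rm (B)}, and let $M,\delta>0$ and $|\bar\ep|<MI$. Then the same spacetime has a bounded tetrad with $|\tau_0|\leq M$ such that
\be
|E(\Om)-\bar\ep\,V(\Om)|\leq\delta A(\Om)+C_0
\label{lower}
\ee
for all regions $\Om$, with $C_0$ independent of $\Om$.
\end{theorem}

Under (B) the volume of $\Si$ is infinite. Along any exhaustion with $A/V\leq B_0$, the limit points of $E/V$ for the tetrad of Eq.~(\ref{lower}) thus lie within $\delta B_0$ of $\bar\ep$. Along an optimal exhaustion, the closure of the set of mean energies is therefore exactly $[-MI,MI]$. In particular, {\it the mean energy vanishes for all bounded tetrads, along some exhaustion with bounded $A/V$, if and only if $I=0$.}

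\subsection{The role of the curvature}

We now estimate $I$, without assuming (B). Suppose that $\Si$ has a finite number $m$ of ends and a finite first Betti number $b_1$, and put $\nu=m+b_1$. For $\Si\cong\mathbb R^3$ we have $\nu=1$. Suppose also that, outside a compact set,
\be
R\geq6\kappa,\qquad \kappa=k/a^2,\qquad k=0,\pm1 .
\label{R}
\ee
For FRW slices this is an equality. When it holds everywhere with $k\leq0$, Munteanu and Wang~\cite{mw1,mw2} showed that the bottom of the spectrum of the Laplacian is at most $-\kappa$. By Cheeger's inequality, some regions then have $A/V$ at most slightly above $2\sqrt{-\kappa}$. We need such regions to exhaust space, and we give a direct proof.

Let $r\geq0$ be a smooth proper function with $|\nabla r|\leq2$, obtained by smoothing the distance to a point. Let $K$ be a connected region outside which Eq.~(\ref{R}) holds. Take regular values $r_0<r_*<r_1$ with $K\subset\{r<r_0\}$, and put $\Om_0=\{r\leq r_*\}$. Let $\mu$ be a smooth function on the band $r_0<r<r_1$, tending to $+\infty$ at $r_0$ and to $-\infty$ at $r_1$. We use two published facts.

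First~\cite[section 3]{cl}, among the sets that differ from $\Om_0$ only in a compact part of the band, the functional
\be
A(\Om)-\int_{\Om\setminus\Om_0}\mu\,\vol+\int_{\Om_0\setminus\Om}\mu\,\vol
\label{fun}
\ee
has a minimizer $\Om$ with smooth boundary. This boundary has mean curvature $\mu$. With $n$ its normal and $\Pi$ its second fundamental form, the second variation gives
\[
\oint|\nabla\phi|^2\geq\oint\left({\rm Ric}(n,n)+|\Pi|^2+\partial_n\mu\right)\phi^2 .
\]
By the Gauss equation, ${\rm Ric}(n,n)+|\Pi|^2\geq\frac12R-{\cal K}+\frac34\mu^2$, where ${\cal K}$ is the Gauss curvature. Consequently
\be
\oint\left(|\nabla\phi|^2+{\cal K}\phi^2\right)\geq\frac q2\oint\phi^2
\label{stab}
\ee
whenever $\phi$ is supported where
\be
R+\frac32\mu^2-2|\nabla\mu|\geq q>0 .
\label{q}
\ee
If Eq.~(\ref{q}) holds on a whole component of $\partial\Om$, we may take $\phi=1$ there. The Gauss-Bonnet theorem then shows that this component has area at most $8\pi/q$.

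Second~\cite{sy,mpr}, suppose that a compact connected surface with nonempty boundary satisfies Eq.~(\ref{stab}) for all $\phi$ vanishing on the boundary. Then each of its points lies within a distance $D$ of the boundary, where $D$ depends only on $q$.

Let $\Om^*$ be the component of $\Om$ containing $K$, together with the bounded components of the complement of that component. Its boundary consists of components of $\partial\Om$, and there are at most $\nu$ of them. To see this, form a graph with a vertex for $\Om^*$, a vertex for each of the at most $m$ components of its complement, and an edge for each boundary component. Independent cycles of this graph give independent classes in $H_1(\Si)$, so it has at most $m+b_1$ edges.

For $k=+1$ we take
\[
\mu=p\cot\frac{3p(r-r_0)}{8},\qquad r_1=r_0+\frac{8\pi}{3p},
\]
with $p>0$ small and $r_1$ a regular value. Then $2|\nabla\mu|\leq\frac32(p^2+\mu^2)$, and Eq.~(\ref{q}) holds on the whole band with $q=6\kappa-\frac32p^2$. Thus $A(\Om^*)\leq8\pi\nu/q$. Letting $K$ grow and $p\to0$, we obtain an exhaustion with
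\be
\limsup A(\Om_n)\leq\frac{4\pi}{3}\,\nu a^2 .
\label{plus}
\ee

For $k=0$ and $k=-1$ we claim that
\be
I\leq2\sqrt{-\kappa}.
\label{minus}
\ee
Suppose not, and choose $2\sqrt{-\kappa}<b<b'<b''<I$. Put $q=6\kappa+\frac32b^2>0$. We take $K$ so large that
\be
A\geq b''V\quad\mbox{for all regions containing }K.
\label{contra}
\ee
The volume of $\Si$ is infinite, since otherwise the coarea formula would give level sets of $r$ going to infinity with arbitrarily small area. We may therefore enlarge $K$ until
\be
b''V(K)>\frac{8\pi\nu}{q}+1 .
\label{big}
\ee

Fix $r_0$, and fix $r_*>r_0+3/(b'-b)$. For large $L$ and $r_1>L$, let $\mu$ be a decreasing function of $r$ that tends to $-\infty$ at $r_1$, with
\[
\mu=b+\frac{3}{r-r_0}\qquad\mbox{for }r\leq L .
\]
For $r\leq L$ we have $\frac32\mu^2\geq\frac32b^2+\frac{27}{2}(r-r_0)^{-2}$ and $2|\nabla\mu|\leq12(r-r_0)^{-2}$. Hence Eq.~(\ref{q}) holds there.

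Moreover, $\mu>0$ for $r\leq r_*$, and $\mu\leq b'$ for $r\geq r_*$. Comparing the values of (\ref{fun}) at $\Om$ and at $\Om_0$, we get $A(\Om)\leq A(\Om_0)+b'V(\Om)$. We apply Eq.~(\ref{contra}) to $\Om$ and to $\Om^*$, and find
\be
V(\Om^*)\leq\frac{A(\Om^*)}{b''}\leq\frac{A(\Om)}{b''}\leq\frac{A(\Om_0)}{b''-b'}=:V_0 .
\ee
The essential point is that $V_0$ does not depend on $L$.

Take $L>r_*+2D+2V_0$. By the coarea formula there is a level $s\in(r_*,L-2D)$, transverse to $\partial\Om^*$, for which $\Om^*\cap\{r=s\}$ has area less than 1. By the second fact and $|\nabla r|\leq2$, a component of $\partial\Om^*$ that meets $\{r\leq s\}$ cannot reach $r=L$. Its area is thus at most $8\pi/q$. The region $\Om^*\cap\{r\leq s\}$ therefore contains $K$ and has boundary area at most $8\pi\nu/q+1$. This contradicts Eqs.~(\ref{contra}) and (\ref{big}), and proves Eq.~(\ref{minus}). Together with Eq.~(\ref{basic}), it gives the following.

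\begin{theorem}
Let $\Si$ be complete and noncompact, with finitely many ends and finite first Betti number. Let $R\geq6k/a^2$ outside a compact set. There is an exhaustion, depending only on the metric, such that for all teleparallel theories and all tetrads with $|\tau_0|\leq M$
\begin{eqnarray}
k=+1:&\qquad \limsup|E(\Om_n)|\leq\frac{4\pi}{3}\,\nu a^2M ,\\
k=0:&\qquad \lim E(\Om_n)/V(\Om_n)=0 ,\\
k=-1:&\qquad \limsup|E(\Om_n)|/V(\Om_n)\leq2M/a .
\label{open}
\end{eqnarray}
\end{theorem}

The conclusion for $k=0$ applies to $k=+1$ as well. We will see in section~5 that equality occurs in Eq.~(\ref{open}).

The topological hypothesis cannot be dropped. The connected sum of two copies of $S^1\times S^2$ has a metric with $R>0$, and its universal cover has $I>0$ because the fundamental group is not amenable~\cite{bro}.

In Einstein's theory the Hamiltonian constraint reads
\[
R=16\pi G(\rho-\rho_c)+|\sigma|^2,\qquad \rho_c=\frac{3H^2}{8\pi G}.
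\]
Here $\rho$ is the matter density, including any cosmological constant, $3H$ is the local expansion of the slice, and $\sigma$ is its shear. If $\rho\geq\rho_c-\Delta$ outside a compact set, for a constant $\Delta\geq0$, Theorem~2 gives
\be
\limsup\frac{|E(\Om_n)|}{V(\Om_n)}\leq M\sqrt{\frac{32\pi G\Delta}{3}} .
\ee
Thus {\it a universe of this topology whose density is at least critical has zero mean energy for every bounded tetrad.}

The property $I=0$ is unchanged when the spatial metric is replaced by one that lies between two constant multiples of it. The vanishing of the mean energy therefore persists in time, as long as the lapse and the extrinsic curvature stay bounded. It also holds for any bounded distortion of such a slice, even one that contains voids.

\section{The statistically homogeneous isotropic universe}

Hyperbolic space has $I=2/a$, so Theorem~1 excludes a general zero-energy result for $k=-1$. Such a result does hold when the cosmological principle is imposed statistically on the tetrad.

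Let $X$ be $S^3$, $\mathbb R^3$ or $\mathbb H^3$, with volume form $\vol_X$, and let ${\cal G}$ be its connected isometry group. Consider a random solution of any teleparallel theory, with slice $X$. We assume that its law is invariant under ${\cal G}$, up to constant rotations of the triad, which do not affect $\tau_0$. More precisely, ${\cal G}$ acts on a standard probability space, preserving the measure, and $\tau_0$ and $\vol$ are equivariant random forms on $X$. Write
\[
d\tau_0=F\,\vol_X,\qquad \vol=J\,\vol_X .
\]
We assume that $\tau_0$, $F$ and $J$ have finite second moments at a point. No smallness, Gaussianity or ergodicity is required.

Let $\langle\,\cdot\,\rangle$ denote the conditional expectation with respect to the invariant events. Then $\langle\tau_0\rangle$ is an invariant two-form on $X$. Rotations about a point leave no nonzero two-form at that point invariant, so $\langle\tau_0\rangle=0$. For any smooth $f$ with compact support, Fubini's theorem gives
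\be
\langle F\rangle\int f\,\vol_X
=\left\langle\int f\,d\tau_0\right\rangle
=-\int df\wedge\langle\tau_0\rangle=0 .
\label{mean}
\ee
Hence $\langle F\rangle=0$.

Equation (\ref{mean}) needs only that $\langle\tau_0\rangle$ be closed. On a Lie group, the left-invariant two-form $i_Y\vol_X$ has exterior derivative $-\trace({\rm ad}_Y)\,\vol_X$, which vanishes in Bianchi class A. So the argument also applies when $X={\cal G}$ is a group of class A, and in particular to the translations of $\mathbb R^3$.

To pass to a single universe, we use the pointwise ergodic theorem for balls. It states that the averages of a square-integrable stationary field over the geodesic balls $B_r$ of $X$ converge almost surely to its conditional expectation. It is due to Wiener~\cite{wie} for the translations of $\mathbb R^3$ and to Nevo~\cite{nev} for the isometries of $\mathbb H^3$. We apply it to $F$ and to $J$. Since $\langle J\rangle>0$,
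\be
\frac{E(B_r)}{V(B_r)}=\frac{\int_{B_r}F\,\vol_X}{\int_{B_r}J\,\vol_X}
\longrightarrow\frac{\langle F\rangle}{\langle J\rangle}=0 .
\ee

\begin{theorem}
In any teleparallel theory, a random universe that is statistically homogeneous and isotropic in the above sense has zero expected energy in every fixed region of $X$, for $k=+1$, $0$ and $-1$. For $k=0$ and $k=-1$, $E(B_r)/V(B_r)\to0$ almost surely. The expected energy also vanishes under statistical homogeneity of Bianchi class A.
\end{theorem}

Such universes exist for $k=-1$. Take any solution on a closed oriented hyperbolic manifold $\Pi_1\backslash\mathbb H^3$, where $\Pi_1$ is its fundamental group. Lift it to $\mathbb H^3$, and move it by an element of $\Pi_1\backslash{\cal G}$ chosen with the invariant probability measure. Closed oriented three-manifolds admit global triads, so in TEGR this construction includes tetrads for the exact open FRW metric.

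\section{The open FRW universe}

It remains to explain why the usual tetrads of the open model give a negative energy. We consider an arbitrary time-gauge tetrad in TEGR, with no symmetry, and use units in which $a=1$ on $\Si$. The geodesic ball $B_r$ has $A=4\pi\sinh^2r$, and $A/V\to2$ as $r\to\infty$.

Let $w(r)$ be the average of $|\Ga|^2$ over $\partial B_r$, and put
\[
W=\limsup_{r\to\infty}w(r),\qquad y(r)=\frac{16\pi G\,E(B_r)}{A(B_r)} .
\]
By Eq.~(\ref{Z}), $y$ is $-2$ times the average of the radial component of $Z$. The average of $|Z|^2$ is therefore at least $y^2/4$. Integrating Eq.~(\ref{id}) over the sphere, with $R=-6$, we obtain
\[
y'+2y\coth r\leq w-6-\frac{y^2}{4}.
\]
In terms of $z=y+4\coth r$, this is the Riccati inequality
\be
z'\leq w-2-\frac{z^2}{4}.
\label{ric}
\ee

The function $z$ is finite for all $r>0$. If $W<2$, Eq.~(\ref{ric}) would drive it to $-\infty$ at a finite radius. Hence $W\geq2$.

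Let $W$ be finite, and take any $z_0>2\sqrt{W-2}$. For large $r$ we have $4z'\leq z_0^2-z^2$. A value $z<-z_0$ there would again lead to $-\infty$ at a finite radius. Comparison with the solutions $z_0\coth[z_0(r-{\rm const})/4]$ of the corresponding equation gives $\limsup z\leq z_0$. Therefore $\limsup|z|\leq2\sqrt{W-2}$. Finally, $16\pi G\,E/V=(A/V)(z-4\coth r)$. Restoring $a$, so that $W$ refers to $a^2|\Ga|^2$, we arrive at the following.

\begin{theorem}
Every time-gauge tetrad of the open FRW universe has $W\geq2$, and its energy in TEGR satisfies
\be
\limsup_{r\to\infty}\left|\frac{E(B_r)}{V(B_r)}+\frac{1}{2\pi Ga^2}\right|
\leq\frac{\sqrt{W-2}}{4\pi Ga^2}.
\label{least}
\ee
All tetrads with the least value $W=2$ have the mean energy $-1/(2\pi Ga^2)$. All tetrads with $W<6$ have total energy $-\infty$.
\end{theorem}

For arbitrary couplings and $\theta^0=dt$, the energies are multiplied by $-c_3$.

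The minimum is attained. The Bianchi V tetrad of Ref.~\cite{nsv},
\be
\theta^0=dt,\quad\theta^1=ae^{x^3}dx^1,\quad\theta^2=ae^{x^3}dx^2,\quad\theta^3=a\,dx^3,
\label{V}
\ee
has $Z=2e_3/a$ and $|\Ga|^2=2/a^2$. It has $M=1/(4\pi Ga)$ and $\ep=-1/(2\pi Ga^2)=-2M/a$, which is the case of equality in Eq.~(\ref{open}).

The diagonal tetrad of Ref.~\cite{var} is, up to signs, $\theta^i=a\,dx^i/(1-|x|^2/4)$, with $|x|=2\tanh(r/2)$. Here $Z$ points outwards, $|Z|=|x|/a$ and $|\Ga|^2=|Z|^2/2$. So again $W=2$, and Eq.~(\ref{Z}) gives
\be
E(B_r)=-\frac aG\,\tanh\frac r2\,\sinh^2r\longrightarrow-\infty .
\ee
The zero found in Ref.~\cite{var} for $k=-1$ comes from continuing the radial integral through the pole at $|x|=2$, which is already spatial infinity.

The time gauge is needed in Theorem~4. For the tetrad (\ref{V}), $\omega^{0i}=H\theta^i$, and Eq.~(\ref{tau}) gives $\tau_3=aH\tau_0$ on $\Si$. When $\rho>0$, the Friedman equation implies $a|H|>1$. A boost along $\pm e_3$ with speed $1/(a|H|)$ then makes the energy of every region zero.

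The same inequality survives without homogeneity, in a weighted form. Let $\Si$ be as in Theorem~2, with $R\geq-6$ everywhere, and take a time-gauge tetrad for which $W:=6+\sup(R+|\Ga|^2)$ is finite. By Refs.~\cite{mw1,mw2}, there are functions $f_n$ with compact support, independent of the tetrad, such that $\int f_n^2=1$ and $\limsup\int|\nabla f_n|^2\leq1$. Put ${\cal E}_n=16\pi G\int\ep f_n^2$. Equation (\ref{id}) gives
\[
{\cal E}_n=4\int f_n\,Z\cdot\nabla f_n,\qquad
\int f_n^2|Z|^2\leq W-6-{\cal E}_n .
\]
By the Cauchy-Schwarz inequality, ${\cal E}_n^2\leq16(W-6-{\cal E}_n)\int|\nabla f_n|^2$. The sequence is therefore bounded, and each of its limit points obeys $({\cal E}+8)^2\leq16(W-2)$. This is Eq.~(\ref{least}) for the weighted mean energy.

\section{Final Remarks}

We have studied the energy of the universe in teleparallel gravity without the exact homogeneity used in Refs.~\cite{var,sv,nsv}. The mean energy is controlled by the isoperimetric constant $I$, and in TEGR this control is optimal on every regular slice. For finite topology, the curvature bound $R\geq0$ forces $I=0$. The zero-energy result for $k=0$ and $k=+1$ thus extends, per unit volume, to arbitrarily inhomogeneous universes and to all values of the coupling constants. For $k=-1$ the mean energy is zero under statistical homogeneity and isotropy, and negative for the time-gauge tetrads of least torsion. By Theorem~4, a time-gauge tetrad of the open FRW model with zero mean energy must have at least three times the least mean square contortion.

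The limits of these results should be kept in mind. In an infinite universe it is the energy per unit volume that vanishes, and the total energy need not converge. The regions in Theorems~1 and~2 are selected by the spatial metric and need not be geodesic balls. The converse part of Theorem~1 uses local Lorentz invariance, so it is proved only for TEGR. Finally, we do not know whether the threshold $W=6$ for negative energy is optimal.

\end{document}
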